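\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\LOCAL}{\ensuremath{\mathsf{LOCAL}}}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\inn}{int}
\DeclareMathOperator{\crown}{cr}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\ID}{ID}

\title{Deterministic Distributed Approximate Matching and\\ Bipartite Vertex Cover in Logarithmic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic distributed algorithm that computes a $(1-\eps)$-approximate maximum weight matching of any $n$-node graph in $O(\log n)$ rounds of the \LOCAL{} model, for every constant $\eps>0$. The best previous bound in terms of $n$ was $\tO(\log^{4/3}n)$, for unweighted graphs [Ghaffari, Grunau STOC'23]. For the dual problem, minimum weight vertex cover in $2$-colored graphs, we obtain a deterministic $(1+\eps)$-approximation in $O(\eps^{-1}\log n)$ rounds. For small constant $\eps$, this matches an $\Omega(\log n)$ lower bound that holds even for randomized algorithms [G\"o\"os, Suomela DISC'12]. Earlier deterministic algorithms for this problem rely on clusterings whose fastest known constructions take $\tO(\log^2 n)$ rounds.

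\medskip
Our algorithms avoid deterministic clustering. They use \emph{crowns}, which are partial solutions that can be combined without coordination however they overlap. Extending the Hall graph technique of [Brandt et al.\ SODA'25], we show that every node of a set that satisfies the weighted Hall condition with $1+\eps$ slack lies in a crown of small radius. This lets us round a fractional matching to constant degree in a single step, and it yields the vertex cover directly.
\end{abstract}

\section{Introduction}
This paper studies the deterministic distributed complexity of approximating a maximum matching and its dual, a minimum vertex cover of a bipartite graph. Randomized algorithms have long solved both problems in $O(\log n)$ rounds, while deterministic ones have been slower by a power of $\log n$. We show that $O(\log n)$ rounds suffice deterministically too. We first recall the model and the known bounds, and then state the results.

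\paragraph{Distributed Model:} We use Linial's \LOCAL{} model~\cite{Lin92}. The network is a simple undirected graph $G=(V,E)$ with $n$ nodes and maximum degree $\Delta$. Nodes have distinct $O(\log n)$-bit identifiers and know a common bound $N$ with $n\le N\le\poly(n)$. In each synchronous round, a node performs any local computation and sends a message of any size to each neighbor. A node knows its own weight and the weights of its edges, and it must output its own part of the solution. A \emph{$2$-colored graph} is a bipartite graph in which each node also knows its side.

\subsection{State of the Art}
In this overview, $\eps>0$ is a constant.

\paragraph{Randomized algorithms and lower bounds.} A $(1-\eps)$-approximate maximum matching can be found in $O(\log n)$ randomized rounds~\cite{LPP15}; see~\cite{Har20,DP26} for later work. Any constant approximation needs $\Omega(\sqrt{\log n/\log\log n})$ rounds~\cite{KMW16}. For bipartite vertex cover, the randomized complexity is known exactly. G\"o\"os and Suomela~\cite{GS14} showed that $O(\log n)$ rounds suffice for a $(1+\eps)$-approximation. They also showed that $\Omega(\log n)$ rounds are necessary for small enough $\eps$, even in $2$-colored graphs of maximum degree $3$.

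Deterministic algorithms have relied on two methods.

\paragraph{(I) Local rounding.} One starts from a fractional solution and repeatedly doubles its smallest nonzero value. Building on~\cite{HKP01}, Fischer~\cite{Fis20} obtained a constant approximation of maximum matching in $O(\log^2\Delta+\log^*n)$ rounds. Harris~\cite{Har20} obtained a $(1-\eps)$-approximation of maximum weight matching in $\tO(\log^2\Delta+\log^*n)$ rounds. For large $\Delta$, both bounds are quadratic in $\log n$.

\paragraph{(II) Low-diameter clustering.} One cuts the graph into clusters of small diameter and solves each cluster optimally. The deterministic algorithms for bipartite vertex cover that we know of take this route; see~\cite{FFK21}. The fastest known deterministic constructions of such clusterings, and of network decompositions, take $\tO(\log^2 n)$ rounds~\cite{GGH23,GG24}.

\paragraph{Combining the two.} Ghaffari and Grunau~\cite{GG23} use a relaxed clustering to do most of the rounding and finish with local rounding. Together with the booster of~\cite{FMU22}, this gives a $(1-\eps)$-approximate maximum cardinality matching in $\tO(\log^{4/3}n)$ rounds. The same combination underlies the $\tO(\log^{5/3}n)$ bound for maximal independent set (MIS) and maximal matching~\cite{GG24}.

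\subsection{Our Results}
All weights below are arbitrary positive numbers, and the round complexities do not depend on them. We let $\eps\in(0,1)$ be arbitrary.

\paragraph{Approximate matching.} Our first result lowers the exponent $4/3$ to $1$, removes the $\poly(\log\log n)$ factors, and allows weights.

\begin{theorem}\label{thm:matching}
A $(1-\eps)$-approximate maximum weight matching of any graph can be computed deterministically in $O(\eps^{-1}\log n)+\tO(\eps^{-4})$ rounds of the \LOCAL{} model.
\end{theorem}

It follows from a reduction of general graphs to graphs of bounded degree.

\begin{theorem}\label{thm:sparsifier}
In $O(\eps^{-1}\log n)$ rounds of the \LOCAL{} model, one can deterministically compute a subgraph of maximum degree $O(\eps^{-2})$ that contains a $(1-\eps)$-approximate maximum weight matching of the input graph.
\end{theorem}

\paragraph{Optimal bipartite vertex cover.} For the dual problem we obtain a tight bound.

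\begin{theorem}\label{thm:cover}
In any $2$-colored graph, a $(1+\eps)$-approximate minimum weight vertex cover and a $(1-\eps)$-approximate maximum weight independent set can be computed deterministically in $O(\eps^{-1}\log n)$ rounds of the \LOCAL{} model.
\end{theorem}

With the lower bound of~\cite{GS14}, the complexity of $(1+\eps)$-approximate vertex cover in $2$-colored graphs is therefore $\Theta(\log n)$ for every sufficiently small constant $\eps$, with or without randomness. An $\Omega(\eps^{-1}\log n)$ lower bound for bipartite graphs appears in~\cite{FFK21}.

\paragraph{What remains open.} The main question behind this line of work is whether MIS can be solved deterministically in $\tO(\log n)$ rounds, which would nearly match the lower bounds of~\cite{BBH21,KS26}. This paper falls short of that goal: it does not improve the bound for MIS or for maximal matching. We also do not know whether Theorem~\ref{thm:matching} is tight, or whether Theorem~\ref{thm:cover} holds when the bipartition is not given.

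\subsection{Other Related Work}
(1) The work closest to ours is by Brandt, Maus, Narayanan, Schager, and Uitto~\cite{BMN25}. They find a matching that saturates one side of a bipartite graph in $O(\log_{\delta/r}n)$ deterministic rounds, when the minimum degree $\delta$ on that side exceeds the maximum degree $r$ on the other. Their \emph{Hall graphs} are essentially our crowns with unit weights, and the gluing by priorities in Section~\ref{sec:saturate} is their idea. The technique has since been used for degree splitting and edge coloring~\cite{MNS26,BBN26}. Our additions are Lemma~\ref{lem:local}, which allows weights and replaces the degree gap by slack in Hall's condition on an unknown subset, and the applications to optimization.

(2) Crowns, including weighted ones, are a standard tool in kernelization~\cite{CFJ04,CC08}.

(3) We borrow three further ideas. Averaging over random clusterings to obtain a fractional solution goes back to Kuhn, Moscibroda, and Wattenhofer~\cite{KMW16}. Cutting a sorted list of edges into blocks of equal fractional mass is due to Shmoys and Tardos~\cite{ST93}. The observation that small edge values barely affect the odd-set constraints is standard; see, e.g.,~\cite{BDH20}.

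\section{Our Approach}

\subsection{The previous methods and their barriers}
In $O(\log n)$ rounds, every node can learn a large ball around itself and solve the problem there optimally. The difficulty is that these balls overlap. Averaging the local solutions is deterministic and loses little, but the result is fractional.

Local rounding removes the fractional values in $\log\Delta$ doubling steps. Each step may lose only a $1/\log\Delta$ fraction of the objective, and for this reason it takes $\Theta(\log\Delta)$ rounds. The algorithm of~\cite{GG23} first spends $\tO(\alpha\log n)$ rounds on a clustering of diameter $O(\alpha)$, after which only $\tO(\log n)/\alpha$ doubling steps remain. The total, $\tO(\alpha\log n+(\log n/\alpha)^2)$, is $\tO(\log^{4/3}n)$ for the best choice of $\alpha$.

\subsection{Crowns instead of clusters}
Clusters are useful because they are disjoint, and choosing disjoint sets is the expensive part. We instead use local solutions that tolerate overlap.

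Consider a bipartite graph with \emph{demands} on one side and \emph{resources} on the other. A set $U$ of demands is a crown if it can be matched into resources that have no neighbor outside $U$. Crowns combine in two ways. A union of crowns is a crown. Also, if each demand takes its partner from the highest-priority crown containing it, then no two demands take the same resource.

Small crowns need not exist. For example, a connected regular bipartite graph has no nonempty crown other than its whole demand side. They do exist once Hall's condition holds with a factor $1+\eps$ to spare. If a demand lay outside the largest crown in its ball, then the part of the ball outside that crown would grow by a factor $1+\eps$ every two hops, which is impossible for more than $O(\eps^{-1}\log n)$ hops.

\subsection{From crowns to matchings and covers}
An approximation algorithm can pay for the slack. For matching, each node packs its small fractional edges into blocks of mass $(1+\eps)\eps^2$. Each block becomes a demand for one edge of value $\eps^2$. The fractional matching itself certifies that the demands have slack $\eps$, so all of them can be served at once. This replaces all but $O(\log(1/\eps))$ of the doubling steps. Sorting the edges by weight preserves the objective, provided that each edge is packed by the right endpoint.

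For vertex cover, we take the union of all small crowns. The analysis compares it with the optimum of the instance in which every demand costs $1+\eps$ times its weight. That optimum automatically has slack $\eps$, so the union contains it, although no node ever learns it.

\section{Preliminaries}

\paragraph{Notation.} We write $\tO(f)$ for $O(f\cdot\poly\log f)$, and $\Gamma(X)$ for the set of neighbors of a node set $X$. For a function $f$ and a set $X$, let $f(X)=\sum_{i\in X}f_i$. For edge weights $w$, let $w\cdot x=\sum_e w_ex_e$, and let $\nu(G)$ be the maximum weight of a matching. For node weights, let $\tau(G)$ be the minimum weight of a vertex cover.

If $\eps<1/N$, then each node can learn its connected component in $O(1/\eps)$ rounds and solve the problem exactly. We therefore assume $\eps\ge1/N$, so that $\log(N/\eps)=O(\log n)$.

Besides Hall's theorem, we use the following three results.

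\begin{theorem}[Edmonds~\cite{Edm65}]\label{thm:edmonds}
A vector $x\in\mathbb{R}_{\ge0}^E$ is a convex combination of matchings of $G$ if and only if $\sum_{e\ni v}x_e\le1$ for every node $v$, and $x(E(G[S]))\le(|S|-1)/2$ for every node set $S$ of odd size.
\end{theorem}

\begin{theorem}[Harris~\cite{Har20}]\label{thm:harris}
A $(1-\eps)$-approximate maximum weight matching can be computed deterministically in $\tO(\eps^{-4}\log^2\Delta+\eps^{-1}\log^*n)$ rounds of the \LOCAL{} model.
\end{theorem}

\begin{lemma}[cf.~\cite{LS93,MPX13}]\label{lem:partition}
There is an integer $K=O(\eps^{-1}\log n)$ and a random partition of $V$ into clusters with the following properties.
\begin{enumerate}
\item The partition is determined by independent values $h_v\in\{0,\dots,K\}$, one per node, whose distribution depends only on $N$ and $\eps$.
\item The cluster containing a node $u$ lies within distance $2K$ of $u$. It is determined by the graph and the values within distance $O(K)$ of $u$.
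\item Each edge has both endpoints in one cluster with probability at least $1-\eps$.
\end{enumerate}
\end{lemma}

Appendix~\ref{app:partition} contains a proof. Our algorithms never sample this partition. They only compute expectations over it.

\section{Crowns}\label{sec:crowns}
Throughout this section, $H$ is a bipartite graph with a set $A$ of demands, a set $B$ of resources, and positive node weights $\omega$. For $a\in A$, let $X_r(a)$ be the set of demands within distance $2r$ of $a$ in $H$.

\begin{definition}[Interior, slack, crown]
The \emph{interior} of $U\subseteq A$ is $\inn(U)=\{b\in B:\Gamma(b)\subseteq U\}$. The set $U$ has \emph{slack} $\gamma\ge0$ if
\[
\omega\big(\Gamma(W)\cap\inn(U)\big)\ge(1+\gamma)\,\omega(W)\qquad\text{for every }W\subseteq U.
\]
A \emph{crown} is a set with slack $0$.
\end{definition}

Directly from the definition, for $W\subseteq U$ we have
\begin{equation}\label{eq:identity}
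\Gamma(W)\cap\inn(U)=\inn(U)\setminus\inn(U\setminus W).
\end{equation}

\subsection{Slack gives small crowns}

\begin{lemma}\label{lem:union}
The union of two crowns is a crown.
\end{lemma}
\begin{proof}
Let $U_1,U_2$ be crowns and $W\subseteq U_1\cup U_2$. Put $W_1=W\cap U_1$ and $W_2=W\setminus U_1\subseteq U_2$. For $i=1,2$, the set $\Gamma(W_i)\cap\inn(U_i)$ has weight at least $\omega(W_i)$ and is contained in $\Gamma(W)\cap\inn(U_1\cup U_2)$. These two sets are disjoint, since a resource in $\inn(U_1)$ has no neighbor in $W_2$.
\end{proof}

The empty set is a crown. Hence every $X\subseteq A$ contains a unique largest crown, which we denote by $\crown(X)$. The next lemma says that nothing outside $\crown(X)$ brings in enough new interior to pay for itself.

\begin{lemma}\label{lem:deficit}
Let $X\subseteq A$ and $U=\crown(X)$. Every nonempty $W\subseteq X\setminus U$ satisfies
\[
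\omega\big(\inn(U\cup W)\setminus\inn(U)\big)<\omega(W).
\]
\end{lemma}
\begin{proof}
Define $g(W)=\omega(\inn(U\cup W)\setminus\inn(U))-\omega(W)$, so that $g(\emptyset)=0$. Suppose the lemma fails, and let $W\subseteq X\setminus U$ be an inclusion-minimal nonempty set with $g(W)\ge0$. Then $g(W')\le g(W)$ for every $W'\subseteq W$. We show that $U\cup W$ is a crown, which contradicts the choice of $U$.

Let $Z\subseteq U\cup W$, and put $Z_1=Z\cap U$ and $Z_2=Z\cap W$. Since $U$ is a crown, $\Gamma(Z_1)\cap\inn(U)$ has weight at least $\omega(Z_1)$. By~\eqref{eq:identity},
\[
\Gamma(Z_2)\cap\inn(U\cup W)=\inn(U\cup W)\setminus\inn\big(U\cup(W\setminus Z_2)\big).
\]
This set is disjoint from $\inn(U)$, and its weight is $g(W)-g(W\setminus Z_2)+\omega(Z_2)\ge\omega(Z_2)$. Adding the two bounds gives $\omega(\Gamma(Z)\cap\inn(U\cup W))\ge\omega(Z)$.
\end{proof}

We can now prove the main structural lemma. The set $S$ appears only in its hypothesis, so an algorithm does not need to know $S$.

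\begin{lemma}[Local crown lemma]\label{lem:local}
Let $S\subseteq A$ have slack $\eps$, let $a\in S$, and let $R\ge1$ be an integer with
\[
\omega\big(S\cap X_R(a)\big)\le(1+\eps)^R\,\omega(a).
\]
Then $a\in\crown(X_R(a))$.
\end{lemma}
\begin{proof}
Let $U=\crown(X_R(a))$ and suppose that $a\notin U$. For $0\le r\le R$, put $W_r=(S\cap X_r(a))\setminus U$. Each $W_r$ contains $a$.

Fix $r\ge1$ and a resource $b\in\Gamma(W_{r-1})\cap\inn(S)$. All neighbors of $b$ lie in $S\cap X_r(a)\subseteq U\cup W_r$, and at least one of them lies outside $U$. Thus $b\in\inn(U\cup W_r)\setminus\inn(U)$. The slack of $S$ and Lemma~\ref{lem:deficit} now give
\[
(1+\eps)\,\omega(W_{r-1})\le\omega\big(\Gamma(W_{r-1})\cap\inn(S)\big)\le\omega\big(\inn(U\cup W_r)\setminus\inn(U)\big)<\omega(W_r).
\]
Hence $\omega(S\cap X_R(a))\ge\omega(W_R)>(1+\eps)^R\omega(a)$, a contradiction.
\end{proof}

A demand $a$ can compute $\crown(X_R(a))$ in $O(R)$ rounds of $H$. Indeed, this set depends only on $X_R(a)$, the resources adjacent to $X_R(a)$, and the neighborhoods of those resources.

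\subsection{Saturating matchings}\label{sec:saturate}

\begin{theorem}\label{thm:saturate}
Suppose that $|\Gamma(W)|\ge(1+\eps)|W|$ for every $W\subseteq A$, and that all nodes know their side and a bound $Q\ge\max\{|A|,2\}$. Then a matching that saturates $A$ can be computed deterministically in $O(\eps^{-1}\log Q)$ rounds of $H$.
\end{theorem}
\begin{proof}
Use unit weights and let $R=\lceil\log_{1+\eps}Q\rceil$. Since $\inn(A)=B$, the set $A$ has slack $\eps$. Each demand $c$ computes $U_c=\crown(X_R(c))$, which contains $c$ by Lemma~\ref{lem:local}. By Hall's theorem, some matching $M_c$ matches all of $U_c$ into $\inn(U_c)$. The demand $c$ picks one such matching and sends it to all of $U_c$. Each demand $a$ then lets $c(a)$ be the demand $c$ of largest identifier with $a\in U_c$, and takes its partner from $M_{c(a)}$. All of this takes $O(R)$ rounds.

Suppose that $a_1$ and $a_2$ take the same resource $b$. Since $b\in\inn(U_{c(a_1)})$ and $a_2\in\Gamma(b)$, we have $a_2\in U_{c(a_1)}$. Thus $\ID(c(a_2))\ge\ID(c(a_1))$, and by symmetry $c(a_1)=c(a_2)$. So $a_1$ and $a_2$ used the same matching, and $a_1=a_2$.
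\end{proof}

\section{Matching and Vertex Cover}

\subsection{Approximate Matching}
This subsection proves Theorems~\ref{thm:sparsifier} and~\ref{thm:matching}. Let $G$ have edge weights $w$. We assume $\eps\le1/8$, and we rescale $\eps$ at the end.

\paragraph{Computing a Fractional Matching.} For a vector $x\in\mathbb{R}^E_{\ge0}$ and a node $v$, define the \emph{profit} of $v$ as $p_v=\sum_{e\ni v}w_ex_e$. Note that $\sum_vp_v=2\,w\cdot x$.

\begin{lemma}\label{lem:fractional}
In $O(\eps^{-1}\log n)$ rounds, one can deterministically compute $x$ such that
\begin{enumerate}
\item $x$ is a convex combination of matchings of $G$,
\item $w\cdot x\ge(1-\eps)\,\nu(G)$, and
\item $w_e\le4\max\{p_u,p_v\}$ for every edge $e=\{u,v\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the random partition of Lemma~\ref{lem:partition}. In each cluster $C$, take a maximum weight matching of $G[C]$, breaking ties by a fixed rule based on the identifiers in $C$. Let $M$ be the union of these matchings, and set $x_e=\Pr[e\in M]$. Whether $e\in M$ depends only on the graph and the values $h_v$ within distance $O(K)$ of $e$. So, after $O(K)$ rounds, the endpoints of $e$ can compute $x_e$ exactly by enumerating these values.

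The first property holds because $M$ is always a matching. For the second, fix a maximum weight matching $M^*$ of $G$. The weight of $M$ is at least that of the edges of $M^*$ that lie inside clusters, and the expectation of the latter is at least $(1-\eps)\nu(G)$.

For the third, let $\pi_v$ be the weight of the edge of $M$ at $v$, or $0$ if there is none. Then $\mathbb{E}[\pi_v]=p_v$. If $e=\{u,v\}$ lies inside a cluster, then $w_e\le\pi_u+\pi_v$. Otherwise, adding $e$ and removing the edges of $M$ at $u$ and $v$ would improve the matching of that cluster. Taking expectations gives $p_u+p_v\ge(1-\eps)w_e\ge w_e/2$.
\end{proof}

\paragraph{Demands and Resources.} Let $\delta=\eps^2$ and $\lambda=(1+\eps)\delta$. Call an edge $e$ \emph{small} if $0<x_e<\delta$. The \emph{owner} of a small edge is its endpoint of larger profit, with ties broken by identifiers. For a node $v$, let $y_v$ be the sum of $x_e$ over the small edges that $v$ owns, and let $z_v$ be the sum over the other small edges at $v$.

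Each node $u$ sorts the small edges that it owns by nonincreasing weight. It assigns them, in this order, consecutive half-open intervals $J_e$ of length $x_e$ that partition $[0,y_u)$. We define a bipartite graph $H$ as follows.
\begin{itemize}
\item Node $u$ creates the demands $(u,i)$ for $1\le i\le m_u:=\lfloor y_u/\lambda\rfloor$. The \emph{block} of $(u,i)$ is the interval $I_i=[(i-1)\lambda,\,i\lambda)$.
\item Node $v$ creates $\lceil z_v/\delta\rceil$ resources.
\item The demand $(u,i)$ is adjacent to all resources of $v$ if $e=\{u,v\}$ is a small edge owned by $u$ and $J_e\cap I_i\ne\emptyset$.
\end{itemize}
Each node of $G$ simulates its own demands and resources, so a round of $H$ costs one round of $G$. There are at most $N/\delta=\poly(n)$ demands.

\begin{claim}\label{clm:hall}
Every set $W$ of demands satisfies $|\Gamma_H(W)|\ge(1+\eps)|W|$.
\end{claim}
\begin{proof}
Let $Y$ be the set of nodes of $G$ whose resources are adjacent to $W$. Each block has length $\lambda$ and is covered by the intervals $J_e$ of its node. A small edge $e$ covers a total length of at most $x_e$ of the blocks of $W$, and it covers nothing unless its non-owning endpoint is in $Y$. Hence $\lambda|W|\le\sum_{v\in Y}z_v\le\delta\,|\Gamma_H(W)|$.
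\end{proof}

\paragraph{Rounding in One Step.} By Claim~\ref{clm:hall} and Theorem~\ref{thm:saturate}, we can compute a matching of $H$ that saturates all demands in $O(\eps^{-1}\log n)$ rounds. If $(u,i)$ is matched to a resource of $v$, we say that it \emph{selects} the edge $\{u,v\}$. For a small edge $e$, let $\hat x_e$ be $\delta$ times the number of demands that select $e$. For every other edge, let $\hat x_e=x_e$. Let $\hat G$ be the subgraph formed by the edges with $\hat x_e>0$.

\begin{claim}\label{clm:feasible}
The graph $\hat G$ has maximum degree at most $2/\eps^2$, and $\hat x/(1+2\eps)$ is a convex combination of matchings of $\hat G$.
\end{claim}
\begin{proof}
Fix a node $v$. The small edges that $v$ owns receive total value $\delta m_v\le y_v$. The other small edges at $v$ receive at most $\delta\lceil z_v/\delta\rceil\le z_v+\delta$. The remaining edges keep their values. Therefore
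\begin{equation}\label{eq:degree}
\sum_{e\ni v}\hat x_e\le\sum_{e\ni v}x_e+\delta\le1+\delta.
\end{equation}
Every nonzero value $\hat x_e$ is at least $\delta$, which gives the degree bound.

It remains to check the odd-set constraints of Theorem~\ref{thm:edmonds}. Let $S$ have odd size $s$. The interval of a small edge is shorter than $\lambda$, so it meets at most two blocks. Hence $\hat x_e\le x_e+2\delta$ for every edge. If $s\le1/\eps$, then, since $x$ satisfies the odd-set constraints,
\[
\hat x(E(G[S]))\le\frac{s-1}{2}+2\delta\binom{s}{2}=\frac{s-1}{2}\,(1+2\delta s)\le\frac{s-1}{2}\,(1+2\eps).
\]
If $s>1/\eps$, then~\eqref{eq:degree} gives
\[
\hat x(E(G[S]))\le(1+\delta)\,\frac s2\le\frac{s-1}{2}\cdot\frac{1+\eps^2}{1-\eps}\le\frac{s-1}{2}\,(1+2\eps).\qedhere
\]
\end{proof}

\begin{claim}\label{clm:weight}
We have $w\cdot\hat x\ge(1-2\eps)\,w\cdot x$.
\end{claim}
\begin{proof}
Fix a node $u$, and let $O_u$ be the set of small edges that it owns. Define $f(t)=w_e$ for $t\in J_e$ with $e\in O_u$, and $f(t)=0$ for $t\ge y_u$. The function $f$ is nonincreasing. Since $u$ is the endpoint of larger profit of each edge in $O_u$, Lemma~\ref{lem:fractional} gives $f\le4p_u$.

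Let $e_i$ be the edge selected by $(u,i)$. Its interval meets $I_i$, so $w_{e_i}\ge f(t)$ for all $t\ge i\lambda$. Using $(m_u+1)\lambda>y_u$, we get
\[
\lambda\sum_{i=1}^{m_u}w_{e_i}\ \ge\ \int_{\lambda}^{(m_u+1)\lambda}f(t)\,dt\ =\ \sum_{e\in O_u}w_ex_e-\int_0^\lambda f(t)\,dt\ \ge\ \sum_{e\in O_u}w_ex_e-4\lambda p_u.
\]
Dividing by $1+\eps$ gives
\[
\sum_{e\in O_u}w_e\hat x_e\ \ge\ \frac1{1+\eps}\sum_{e\in O_u}w_ex_e-4\delta p_u.
\]
Now sum over all nodes $u$ and add the edges that are not small. Since $\sum_up_u=2\,w\cdot x$ and $\eps\le1/8$, we obtain $w\cdot\hat x\ge(1-\eps-8\eps^2)\,w\cdot x\ge(1-2\eps)\,w\cdot x$.
\end{proof}

\paragraph{Putting Everything Together.}

\begin{proof}[Proof of Theorem~\ref{thm:sparsifier}]
By Lemma~\ref{lem:fractional} and Claims~\ref{clm:feasible} and~\ref{clm:weight},
\[
\nu(\hat G)\ \ge\ \frac{w\cdot\hat x}{1+2\eps}\ \ge\ \frac{(1-2\eps)(1-\eps)}{1+2\eps}\,\nu(G)\ \ge\ (1-5\eps)\,\nu(G).
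\]
The graph $\hat G$ has maximum degree at most $2/\eps^2$ and is computed in $O(\eps^{-1}\log n)$ rounds. Running the construction with $\eps/8$ in place of $\eps$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
Apply Theorem~\ref{thm:sparsifier}, and then apply Theorem~\ref{thm:harris} to the resulting subgraph, both with parameter $\eps/2$. The subgraph has maximum degree $O(\eps^{-2})$. So the second step takes $\tO(\eps^{-4}+\eps^{-1}\log^*n)$ rounds, which is $\tO(\eps^{-4})+O(\log n)$.
\end{proof}

\subsection{Bipartite Vertex Cover}
This subsection proves Theorem~\ref{thm:cover}. Let $G$ be a $2$-colored graph with node weights $\omega$, and let $R=\lceil\log_{1+\eps}(N^3/\eps)\rceil=O(\eps^{-1}\log n)$.

\paragraph{Removing Light Nodes.} For an edge $e=\{u,v\}$, let $\mu_e=\min\{\omega_u,\omega_v\}$. Call a node $v$ \emph{light} if $\omega_v\le\eps\mu_e/N$ for some edge $e$ that has an endpoint within distance $2R$ of $v$. Every edge satisfies $\mu_e\le\tau(G)$, so the set $V_0$ of light nodes has weight at most $\eps\,\tau(G)$. Let $H=G-V_0$. We treat one side $A$ of $H$ as the demands and the other side $B$ as the resources. All notions from Section~\ref{sec:crowns} refer to $H$.

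\paragraph{The Algorithm.} Compute
\[
U=\bigcup_{a\in A}\crown(X_R(a)),
\]
and output $C=V_0\cup U\cup(B\setminus\inn(U))$. This takes $O(R)$ rounds. The set $C$ is a vertex cover, because an edge $\{a,b\}$ of $H$ with $a\in A\setminus U$ has $b\notin\inn(U)$.

\paragraph{Analysis.} For $X\subseteq A$, define
\[
\cost(X)=\omega(X)+\omega(B\setminus\inn(X)),\qquad \cost_\eps(X)=\cost(X)+\eps\,\omega(X).
\]
A vertex cover of $H$ that meets $A$ in $X$ must contain $B\setminus\inn(X)$, and $X\cup(B\setminus\inn(X))$ is itself a vertex cover. Thus $\tau(H)=\min_X\cost(X)$. Let $S\subseteq A$ minimize $\cost_\eps$. Since $\cost_\eps(X)\le(1+\eps)\cost(X)$ for all $X$,
\begin{equation}\label{eq:S}
\cost(S)\le\cost_\eps(S)\le(1+\eps)\,\tau(H).
\end{equation}

\begin{claim}\label{clm:contains}
The set $S$ has slack $\eps$, and $S\subseteq U$.
\end{claim}
\begin{proof}
For $W\subseteq S$, the optimality of $S$ and~\eqref{eq:identity} give
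\[
0\le\cost_\eps(S\setminus W)-\cost_\eps(S)=\omega\big(\Gamma(W)\cap\inn(S)\big)-(1+\eps)\,\omega(W).
\]
So $S$ has slack $\eps$.

Let $a\in S$ and put $D=N\omega_a/\eps$. Consider any $a'\in S\cap X_R(a)$. Since $a$ is not light, every edge $e$ at $a'$ has $\mu_e<D$. Hence either $\omega_{a'}<D$, or all neighbors of $a'$ have weight less than $D$. In the second case, the slack condition for $W=\{a'\}$ gives $\omega_{a'}\le\omega(\Gamma(a'))\le ND$. So $\omega_{a'}\le ND$ in both cases, and
\[
\omega(S\cap X_R(a))\le N^2D=\frac{N^3}{\eps}\,\omega_a\le(1+\eps)^R\omega_a.
\]
By Lemma~\ref{lem:local}, $a\in\crown(X_R(a))\subseteq U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
By Lemma~\ref{lem:union}, $U$ is a crown, and by Claim~\ref{clm:contains} it contains $S$. Applying~\eqref{eq:identity} with $W=U\setminus S$ gives
\[
\cost(S)-\cost(U)=\omega\big(\Gamma(W)\cap\inn(U)\big)-\omega(W)\ge0.
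\]
Together with~\eqref{eq:S} and $\tau(H)\le\tau(G)$, this yields
\[
\omega(C)=\omega(V_0)+\cost(U)\le\eps\,\tau(G)+(1+\eps)\,\tau(H)\le(1+2\eps)\,\tau(G).
\]
The complement of $C$ is an independent set. The maximum weight of an independent set is $\beta=\omega(V)-\tau(G)$. Since $G$ is bipartite, $\tau(G)\le\omega(V)/2\le\beta$. Therefore
\[
\omega(V\setminus C)\ge\beta-2\eps\,\tau(G)\ge(1-2\eps)\,\beta.
\]
Running the algorithm with $\eps/2$ in place of $\eps$ completes the proof.
\end{proof}

\appendix
\section{The random partition of Lemma~\ref{lem:partition}}\label{app:partition}
We use a discrete version of the random shifts of Miller, Peng, and Xu~\cite{MPX13}.

\begin{proof}[Proof of Lemma~\ref{lem:partition}]
Let $q=\eps/4$ and $K=\lceil q^{-1}\ln(2N/\eps)\rceil$. Each node $c$ independently draws an integer $g_c\ge0$ with $\Pr[g_c\ge j]=(1-q)^j$ and sets $h_c=\min\{g_c,K\}$. We say that $c$ \emph{wins} at $u$ if it maximizes the pair $(h_c-d(u,c),\ID(c))$ lexicographically among the nodes in the component of $u$. Nodes with the same winner form a cluster. The choice $c=u$ has a nonnegative first entry, so the winner at $u$ lies within distance $K$ of $u$. This gives the first two properties.

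For the third, consider the same process with $g$ in place of $h$. The two processes differ with probability at most $N(1-q)^K\le\eps/2$. Fix an edge $\{u,v\}$, a node $c$ in its component, and all values other than $g_c$. There is an integer $t\ge0$ such that $c$ wins at $u$ exactly when $g_c\ge t$. Moving from $u$ to $v$ changes every distance by at most $1$. So if $g_c\ge t+2$, then $c$ wins at both $u$ and $v$. Since $\Pr[g_c\ge t+2]=(1-q)^2\Pr[g_c\ge t]$, we obtain
\[
\Pr[c\text{ wins at }u\text{ and }v]\ge(1-q)^2\,\Pr[c\text{ wins at }u].
\]
Summing over $c$ shows that $u$ and $v$ have the same winner with probability at least $(1-q)^2\ge1-\eps/2$. For the values $h$, this probability is therefore at least $1-\eps$.
\end{proof}

\end{document}
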